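\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\mathbf 1}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\xrightarrow{\ \simeq\ }}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GV}{Gro\-then\-dieck-Verdier\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defin}[thm]{Definition}

\title[Grothendieck-Verdier duality via bilinear forms]
{Grothendieck-Verdier duality via \\ operations on bilinear forms}
\author{Claude}
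\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyarchenko and Drinfeld extended the theory of pivotal and ribbon structures
from rigid monoidal categories to \GV categories. We give a simpler proof of
their results, based on the $\mathbb Z/2$-graded group of natural operations on
bilinear forms with values in the dualizing object.

Braidings and pivotal structures both define odd elements of this group, so one
proposition serves for both. The canonical involution on pivotal structures
becomes conjugation by the braiding, and ribbon structures become the pivotal
structures that commute with the braiding.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Basic definitions}
All notions below are invariant under monoidal equivalence, and every monoidal
category is monoidally equivalent to a strict one \cite[\S XI.3]{ML}. So we work
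with a strict monoidal category $(\cM,\tens,\e)$. For objects we abbreviate
$X\tens Y$ to $XY$. The constraints of a monoidal functor $F$ are isomorphisms
$FX\tens FY\to F(XY)$ and $\e\to F\e$.

\begin{defin}
Let $K\in\cM$. The pair $(\cM,K)$ is a \emph{\GV category} if there are an
antiequivalence $D:\cM\to\cM$ and bijections $\Hom(XY,K)\cong\Hom(X,DY)$ natural
in $X$ and $Y$. We fix these data throughout.
\end{defin}

\begin{defin}
A \emph{flip} is a family of bijections
\[
\psi_{X,Y}:\Hom(XY,K)\iso\Hom(YX,K)
\]
natural in $X$ and $Y$. We usually write $\psi_Y$, recording only the factor that
is moved to the front. A flip is a \emph{pivotal structure} if for all $X,Y,Z$
\begin{equation}\label{e:pivotal}
\begin{aligned}
\psi_X\psi_Y&=\id &&\text{on }\Hom(XY,K),\\
\psi_X\psi_Y\psi_Z&=\id &&\text{on }\Hom(XYZ,K).
\end{aligned}
\end{equation}
\end{defin}

\begin{defin}
The \emph{transpose} of $\te\in\Aut(\Id_{\cM})$ is the automorphism $\te^t$ of
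$\Id_{\cM}$ determined by $D(\te^t_X)=\te_{DX}$.
\end{defin}

\begin{defin}\label{d:twist}
Let $\be$ be a braiding on $\cM$, and put $c_{X,Y}=\be_{Y,X}\circ\be_{X,Y}$. Say
that $\te\in\Aut(\Id_{\cM})$ has \emph{weight} $n\in\mathbb Z$ if
\[
\te_{XY}=c_{X,Y}^{\,n}\circ(\te_X\tens\te_Y),\qquad X,Y\in\cM.
\]
\emph{Twists} and \emph{double-twists} are automorphisms of weight $1$ and $2$,
respectively. A \emph{ribbon structure} is a twist with $\te^t=\te$.
\end{defin}

Weights add under composition, and an automorphism that has a weight satisfies
$\te_{\e}=\id$.

\subsection{Subject of this article}
The main result of Boyarchenko and Drinfeld \cite{BD}, announced in their
abstract, is spread over \S\S4--8 of their article.\footnote{Numbers refer to
the arXiv version. The rigidity criteria and the results on Hecke subcategories
in \cite{BD} are separate topics, and we do not treat them.}
It can be summarized as follows.

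\begin{thm}\label{t:main}
Let $(\cM,K)$ be a \GV category.
\begin{enumerate}[$($i$)$]
\item The functor $D^2$ is monoidal in a canonical way.
\item Pivotal structures correspond bijectively to monoidal isomorphisms
$f:\Id_{\cM}\to D^2$ such that $f_K$ is the canonical isomorphism $K\to D^2K$.
\item If $\cM$ is braided, then $D^2$ is a braided functor. Moreover, there are a
canonical monoidal isomorphism $\ga:\Id_{\cM}\to D^4$ and a canonical
double-twist $C$.
\item If $\cM$ is braided, then pivotal structures correspond bijectively to
twists with $\te_K=\id$. These twists satisfy $\te\te^t=C$, and
$\te\mapsto\te^t$ is an involution on them whose fixed points are exactly the
ribbon structures.
\end{enumerate}
\end{thm}

We prove the theorem with the same canonical isomorphisms as in \cite{BD}, and
with the identities relating them. The precise statements are
Propositions~\ref{p:monoidal}, \ref{p:pivotal}, \ref{p:braided}, \ref{p:twists}
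and Corollary~\ref{c:ribbon}.

\subsection{The method}
Flips can be composed. They are the odd elements of a group $\Gamma$ whose even
part is $\Aut(\Id_{\cM})$, and \emph{transposition is conjugation by any odd
element}. A braiding gives an odd element $B$, and the opposite braiding gives
$B^{-1}$. The notions in Theorem~\ref{t:main} then read as follows.
\begin{center}
\begin{tabular}{ll}
the canonical double-twist & $C=B^{-2}$\\
the pivotal structure attached to $\te$ & $\psi=\te B$\\
the identity $\te\te^t=C$ & $\psi^2=1$\\
the involution on pivotal structures & $\psi\mapsto B\psi B^{-1}$\\
the ribbon condition & $\psi B=B\psi$
\end{tabular}
\end{center}

In \cite{BD} the pivotal and braided statements have separate proofs. The former
takes three lemmas (\S13). The latter uses a bimodule category of presheaves
(\S\S11, 14). Their compatibility with duality comes from a study of
isomorphisms $D^{-1}\to D$ (\S12). Here both are special cases of
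Proposition~\ref{p:key}, which consists of three formulas valid for every flip.
Neither bimodule categories nor the functor $D^{-1}$ appear. The Joyal-Street
lemma \cite[Lemma~6.3]{BD}, which is an ingredient there, comes out as a
by-product.

\subsection{Related work}
Several ingredients are not new. Lemma~\ref{l:Yoneda}, the definitions of the
canonical isomorphisms, and the braid identity \eqref{e:braid} are in \cite{BD}.
The argument of \S\ref{s:proof-monoidal} is the direct verification attributed to
J.~Ayoub in \cite[\S4]{BD}, arranged so as to cover the unit axioms too.
Inversion of flips is the involution of \cite[Lemma~12.1]{BD}, of which
Proposition~\ref{p:key}(c) is a variant. What we add is the use of the group law,
and the reduction of the theorem to one statement about an arbitrary flip.

The closest other work is that of Egger and McCurdy \cite{EM}. They identify
flips with isomorphisms between the two duals, compare the possible axioms for
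them, including \eqref{e:mult} and those of \cite{BLR}, and relate them to
twists. They work with two tensor products, linear distributions and a graphical
calculus, none of which is needed here. Flips and the condition $\te_K=\id$ also
occur in Melli\`es's work on dialogue categories \cite{Me}. M\"uller and Woike
\cite{MW} interpret pivotal and ribbon structures through cyclic operads, and
express the ribbon condition as a compatibility between the pivotal structure,
the braiding and the twist. Demirdilek \cite{De} describes pivotal structures as
morphisms of \GV functors.

\subsection{Plan of the article}
In \S\S\ref{s:forms}--\ref{s:group} we define the canonical isomorphisms and the
group $\Gamma$, and state Propositions~\ref{p:monoidal} and~\ref{p:key}. In
\S\S\ref{s:pivotal}--\ref{s:twists} we deduce the theorem from them. The second
part (\S\S\ref{s:proof-monoidal}--\ref{s:proof-key}) proves these two
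propositions.

\part{Statements and formal deductions}

\section{First properties of bilinear forms}\label{s:forms}

\subsection{Forms and their rotation}
A \emph{form} on $(X,Y)$ is a morphism $b:XY\to K$. For $a:X'\to X$ put
\[
b\cdot a=b\circ(a\tens\id_Y).
\]
Let $e_Y:DY\tens Y\to K$ correspond to $\id_{DY}$. Every form on $(X,Y)$ equals
$e_Y\cdot a$ for a unique $a:X\to DY$, and
\begin{equation}\label{e:D}
e_Y\cdot D(h)=e_{Y'}\circ(\id_{DY'}\tens h),\qquad h:Y\to Y'.
\end{equation}

\begin{lem}\label{l:Yoneda}
A family of bijections $\Hom(ZX,K)\to\Hom(Z'X,K)$ natural in $X$ is given by
$b\mapsto b\cdot a$ for an isomorphism $a:Z'\to Z$. Any morphism $a:Z'\to Z$ is
determined by the maps $b\mapsto b\cdot a$.
\end{lem}

\begin{proof}
Since $\Hom(ZX,K)\cong\Hom(Z,DX)$ and $D$ is an antiequivalence, this is Yoneda's
lemma.
\end{proof}

By the second assertion, if the bijections depend naturally on further objects,
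then so does $a$.

Define the \emph{rotation} $\rho_Y:\Hom(XY,K)\to\Hom(D^2Y\tens X,K)$ by
\begin{equation}\label{e:rho}
\rho_Y(e_Y\cdot a)=e_X\cdot D(a),\qquad a:X\to DY.
\end{equation}
It is the map $D:\Hom(X,DY)\to\Hom(D^2Y,DX)$ written in terms of forms, so it is
a bijection natural in $X$ and $Y$. Note that $\rho_Ye_Y=e_{DY}$.

\subsection{The objects $\e$ and $K$}
The morphism $e_{\e}:D\e\to K$ is invertible, since it induces bijections
$\Hom(X,D\e)\to\Hom(X,K)$. Define $j:\e\to DK$ by $e_K\cdot j=\id_K$. By
\eqref{e:D}, every $h:Y\to K$ equals $e_Y\cdot(D(h)\circ j)$. Thus $j$ induces
bijections $\Hom(DK,DY)\to\Hom(\e,DY)$, and is invertible too. The canonical
isomorphisms of \cite[Remarks~1.1(iv)]{BD} are
\[
\eta=D(e_{\e})\circ j:\e\iso D^2\e,\qquad
\kappa=\bigl(e_{\e}\circ D(j)\bigr)^{-1}:K\iso D^2K.
\]

\section{The monoidal functor $D^2$}\label{s:monoidal}

Let $n\ge0$. The last $n$ factors of $b:XY_1\cdots Y_n\to K$ can be rotated one
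at a time or all together. Both procedures are natural bijections. So by
Lemma~\ref{l:Yoneda} there is a unique natural isomorphism
\[
\mu_{Y_1,\dots,Y_n}:D^2Y_1\tens\dots\tens D^2Y_n\iso D^2(Y_1\cdots Y_n)
\]
such that for all $X$ and $b$
\begin{equation}\label{e:mu}
\rho_{Y_1}\cdots\rho_{Y_n}b=(\rho_{Y_1\cdots Y_n}b)\cdot\mu_{Y_1,\dots,Y_n}.
\end{equation}
For $n=0$ this reads $b=(\rho_{\e}b)\cdot\mu_\varnothing$. For $n=1$ we get
$\mu_Y=\id$. For $n=2$ we get the inverse of the isomorphism $u$ of
\cite[\S4]{BD}.

\begin{prop}[Cf.~{\cite[Proposition~4.2]{BD}}]\label{p:monoidal}
The isomorphisms $\mu_{Y,Z}$ and $\mu_\varnothing$ make $D^2$ a monoidal functor,
and $\mu_\varnothing=\eta$.
\end{prop}

This is proved in \S\ref{s:proof-monoidal}.

\section{The group of operations on forms}\label{s:group}

\subsection{The group $\Gamma$}
\begin{defin}
Let $\Gamma_0$ consist of the families of bijections $\Hom(XY,K)\to\Hom(XY,K)$
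natural in $X$ and $Y$, and let $\Gamma_1$ consist of the flips. Composition
makes $\Gamma=\Gamma_0\sqcup\Gamma_1$ a $\mathbb Z/2$-graded group (whose odd
part may be empty).
\end{defin}

By Lemma~\ref{l:Yoneda}, $\Gamma_0$ is the abelian group $\Aut(\Id_{\cM})$, which
acts on forms on $(X,Y)$ by $\te b=b\cdot\te_X$. By the same lemma applied to
$\psi_Y\rho_Y^{-1}$, the formula
\begin{equation}\label{e:f}
\psi_Yb=(\rho_Yb)\cdot f^\psi_Y
\end{equation}
defines a bijection $\psi\mapsto f^\psi$ between flips and isomorphisms of
functors $\Id_{\cM}\to D^2$. It is immediate from \eqref{e:f} that
\begin{equation}\label{e:equivariant}
f^{\te\psi}=f^\psi\circ\te,\qquad\te\in\Gamma_0,\quad\psi\in\Gamma_1.
\end{equation}

\begin{lem}\label{l:transpose}
One has $\psi\te\psi^{-1}=\te^t$ for all $\te\in\Gamma_0$ and $\psi\in\Gamma_1$.
\end{lem}

\begin{proof}
Put $\sigma=\psi\te\psi^{-1}\in\Gamma_0$. For a form $b$ on $(X,Y)$, naturality
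of $\psi^{-1}$ gives
\[
b\cdot\te_X=\psi^{-1}\sigma\psi b=\psi^{-1}\bigl((\psi b)\cdot\sigma_Y\bigr)
=b\circ(\id_X\tens\sigma_Y).
\]
Taking $b=e_Y$ and using \eqref{e:D}, we get $\te_{DY}=D(\sigma_Y)$.
\end{proof}

\subsection{Three formulas for a flip}
For any flip $\psi$ there is a unique monoidal structure $m^\psi$ on the functor
$\Id_{\cM}$ that makes $f=f^\psi$ a monoidal isomorphism. It is obtained by
transport from $D^2$:
\[
m^\psi_{Y_1,\dots,Y_n}=f_{Y_1\cdots Y_n}^{-1}\circ\mu_{Y_1,\dots,Y_n}
\circ(f_{Y_1}\tens\dots\tens f_{Y_n}).
\]

\begin{prop}\label{p:key}
Let $\psi$ be any flip.
\begin{enumerate}[$($a$)$]
\item For $n\ge0$ and $b:XY_1\cdots Y_n\to K$,
\[
\psi_{Y_1}\cdots\psi_{Y_n}b=(\psi_{Y_1\cdots Y_n}b)\cdot m^\psi_{Y_1,\dots,Y_n}.
\]
\item For $b:Y\to K$ one has $\psi_{\e,Y}b=\kappa^{-1}\circ f^\psi_K\circ b$.
\item For $Y\in\cM$ one has $f^{\psi^{-1}}_{DY}=D(f^\psi_Y)^{-1}$.
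\end{enumerate}
\end{prop}

This is proved in \S\ref{s:proof-key}. By Lemma~\ref{l:Yoneda}, formula (a)
determines $m^\psi$, and it does so without reference to $D$. Only the cases
$n=0$ and $n=2$ will be used.

\section{Pivotal structures}\label{s:pivotal}

\begin{prop}[Cf.~{\cite[Proposition~5.7]{BD}}]\label{p:pivotal}
A flip $\psi$ is a pivotal structure if and only if $f=f^\psi:\Id_{\cM}\to D^2$
is monoidal and $f_K=\kappa$. When this holds, $f_{DX}=D(f_X)^{-1}$ for all $X$.
\end{prop}

\begin{proof}
Consider the condition
\begin{equation}\label{e:mult}
\psi_Y\psi_Z=\psi_{YZ}\quad\text{on }\Hom(XYZ,K),\qquad X,Y,Z\in\cM.
\end{equation}
For $Y=Z=\e$ it gives $\psi_{\e}=\id$. So by Proposition~\ref{p:key}(a) it says
precisely that $m^\psi$ is trivial, i.e., that $f$ is monoidal.

The first axiom in \eqref{e:pivotal} is $\psi^2=1$. Given this axiom,
$\psi_X\psi_{YZ}=\id$ on $\Hom(XYZ,K)$, so the second axiom is equivalent to
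\eqref{e:mult}. On the other hand, \eqref{e:mult} with $X=\e$ and
Proposition~\ref{p:key}(b) give
\[
\psi^2b=\kappa^{-1}\circ f_K\circ b
\]
for every form $b$, including $b=\id_K$. So given \eqref{e:mult}, the first axiom
is equivalent to $f_K=\kappa$. The last assertion is Proposition~\ref{p:key}(c)
with $\psi^{-1}=\psi$.
\end{proof}

\section{The braided case}\label{s:braided}

In this section and the next, $\be$ is a braiding on $\cM$. For $n\in\mathbb Z$
let $J^n$ be the functor $\Id_{\cM}$ with the constraint $c^{\,n}_{X,Y}$ and the
trivial unit constraint. Thus $J=J^1$ is the Joyal-Street equivalence
\cite{JS}.\footnote{In \cite[Definition~6.2]{BD} the arrow is printed in the
other direction. The direction used here is the one for which monoidal
isomorphisms $\Id_{\cM}\to J$ are twists, as in \cite[Remarks~6.6(i)]{BD}.}
For $f,f':\Id_{\cM}\to D^2$, the horizontal composite $f*f':\Id_{\cM}\to D^4$ has
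components $f_{D^2X}\circ f'_X$.

\begin{defin}
Let $B$ be the flip $B_{X,Y}b=b\circ\be_{Y,X}$. Put
\[
\vt^{\pm}=f^{B^{\pm1}},\qquad \ga=\vt^+*\vt^-,\qquad C=(\vt^+)^{-1}\circ\vt^-.
\]
\end{defin}

The flip attached in the same way to the opposite braiding
$\be^-_{Y,X}=\be_{X,Y}^{-1}$ is $B^{-1}$. So these are the isomorphisms of
\cite[Definitions~6.7, 6.11, 6.14]{BD}. By \eqref{e:equivariant}, $B^{-1}=CB$,
that is,
\begin{equation}\label{e:C}
C=B^{-2}.
\end{equation}

\begin{prop}[Cf.~{\cite[Propositions~6.1, 6.10]{BD}}]\label{p:braided}
\leavevmode
\begin{enumerate}[$($i$)$]
\item The $J^n$ are monoidal functors, and $\vt^\pm:J^{\pm1}\to D^2$ are monoidal
isomorphisms.
\item The functors $J$ and $D^2$ are braided, $\ga:\Id_{\cM}\to D^4$ is a
monoidal isomorphism, and $C$ is a double-twist.
\item One has $\vt^\pm_K=\kappa$, $C_K=\id$, $\vt^\pm_{DX}=D(\vt^\mp_X)^{-1}$ and
$C^t=C$.
\end{enumerate}
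\end{prop}

\begin{proof}
(i) The hexagon axioms and the naturality of $\be$ give
\begin{equation}\label{e:braid}
\begin{aligned}
\be_{Z,XY}\circ\be_{Y,ZX}
&=(\id_X\tens\be_{Z,Y})\circ\be_{ZY,X}\circ(\be_{Y,Z}\tens\id_X)\\
&=\be_{YZ,X}\circ(c_{Y,Z}\tens\id_X).
\end{aligned}
\end{equation}
Thus $B_YB_Zb=(B_{YZ}b)\cdot c_{Y,Z}$. Also $B_{\e}=\id$, because
$\be_{\e,X}=\id$. By Proposition~\ref{p:key}(a), $(\Id_{\cM},m^B)=J$, so $J$ and
$\vt^+$ are monoidal. Passing to the opposite braiding inverts both $B$ and $c$,
and gives the same for $J^{-1}$ and $\vt^-$. The other $J^n$ are composites of
these two functors.

(ii) The functor $J$ is braided because
$\be_{X,Y}\circ c_{X,Y}=c_{Y,X}\circ\be_{X,Y}$. By (i), so is $D^2$. Again by
(i), $\ga:JJ^{-1}\to D^4$ and $C:J^{-1}\to J$ are monoidal. The latter means that
$C$ has weight $2$.

(iii) Since $\be_{K,\e}=\be_{\e,K}=\id$, Proposition~\ref{p:key}(b) with
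$b=\id_K$ gives $\vt^\pm_K=\kappa$, whence $C_K=\id$. The third identity is
Proposition~\ref{p:key}(c). The fourth holds by Lemma~\ref{l:transpose}, because
$B$ commutes with $B^{-2}$.
\end{proof}

\begin{rems}
\begin{enumerate}[(i)]
\item Automorphisms of $\Id_{\cM}$ commute with all morphisms, so
$(\vt^+\circ\te)*(\vt^+\circ\sigma)$ depends only on the product $\te\sigma$.
Since $\vt^-=\vt^+\circ C$, it follows that
\begin{equation}\label{e:gamma}
(\vt^+\circ\te)*(\vt^+\circ\sigma)=\ga\qquad\text{whenever }\te\sigma=C.
\end{equation}
In particular $\ga=\vt^-*\vt^+$, and so by Proposition~\ref{p:braided}(iii)
\[
\ga_{DX}=D(\vt^-_{D^2X})^{-1}\circ D(\vt^+_X)^{-1}=D(\ga_X)^{-1}.
\]
\item If $\cM$ is rigid and $K=\e$, then $\vt^+$ is the Drinfeld isomorphism
\cite[\S8.9]{EGNO}.
\end{enumerate}
\end{rems}

\section{Twists and ribbon structures}\label{s:twists}

\begin{prop}[Cf.~{\cite[Propositions~7.1, 7.3]{BD}}]\label{p:twists}
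\leavevmode
\begin{enumerate}[$($i$)$]
\item The map $\te\mapsto\psi=\te B$ is a bijection from twists with $\te_K=\id$
to pivotal structures, and $f^\psi=\vt^+\circ\te$.
\item The equation $\te\te'=C$ defines an involution $\te\mapsto\te'$ on the set
of all twists. It preserves the condition $\te_K=\id$.
\item Let $\te$ be a twist with $\te_K=\id$, and put $\psi=\te B$ and
$\psi'=\te'B$. Then
\[
\te'=\te^t,\qquad \psi'=B\psi B^{-1},\qquad f^\psi*f^{\psi'}=\ga.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Every flip is $\te B$ for a unique $\te\in\Gamma_0$, and
$f^{\te B}=\vt^+\circ\te$ by \eqref{e:equivariant}. By
Proposition~\ref{p:braided}, this isomorphism is monoidal if and only if
$\te:\Id_{\cM}\to J$ is monoidal, i.e., $\te$ is a twist. Its component at $K$ is
$\kappa\circ\te_K$. Now apply Proposition~\ref{p:pivotal}.

(ii) The group $\Gamma_0$ is abelian, $\te'=\te^{-1}C$ has weight $-1+2=1$, and
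$C_K=\id$.

(iii) Since $\psi$ is pivotal, $\te B\te B=1$. By Lemma~\ref{l:transpose} and
\eqref{e:C},
\[
\te^t=B\te B^{-1}=\te^{-1}B^{-2}=\te'.
\]
Hence $\psi'=B\te=B\psi B^{-1}$. The last formula is \eqref{e:gamma}.
\end{proof}

\begin{cor}[Cf.~{\cite[Lemma~8.2, Corollary~8.3]{BD}}]\label{c:ribbon}
For a twist $\te$ the following are equivalent:
\begin{enumerate}[$($i$)$]
\item $\te$ is a ribbon structure;
\item $\te_K=\id$ and $\te'=\te$;
\item $\te B$ is a pivotal structure fixed by $\psi\mapsto\psi'$, i.e., one that
commutes with $B$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\te^t=\te$, then $\te_{D\e}=D(\te_{\e})=\id$, and so $\te_K=\id$ because
$K\cong D\e$. Thus each of the three conditions implies $\te_K=\id$. Given this,
they are equivalent by Proposition~\ref{p:twists}(iii).
\end{proof}

\part{Proofs of the two propositions}

\section{Proof of Proposition~\ref{p:monoidal}}\label{s:proof-monoidal}

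Let $0\le i\le k\le n$ and $W=Y_{i+1}\cdots Y_k$. Apply \eqref{e:mu} to the
consecutive rotations $\rho_{Y_{i+1}}\cdots\rho_{Y_k}$, and use the naturality of
$\rho_{Y_1},\dots,\rho_{Y_i}$ in the factors they do not move. This gives
\[
\rho_{Y_1}\cdots\rho_{Y_n}b=
(\rho_{Y_1}\cdots\rho_{Y_i}\,\rho_W\,\rho_{Y_{k+1}}\cdots\rho_{Y_n}b)
\cdot(\id\tens\mu_{Y_{i+1},\dots,Y_k}\tens\id).
\]
By \eqref{e:mu} and Lemma~\ref{l:Yoneda},
\[
\mu_{Y_1,\dots,Y_n}=\mu_{Y_1,\dots,Y_i,W,Y_{k+1},\dots,Y_n}
\circ(\id\tens\mu_{Y_{i+1},\dots,Y_k}\tens\id).
\]
The two cases with $n=3$ and $k=i+2$ show that both sides of the associativity
axiom equal $\mu_{Y_1,Y_2,Y_3}$. The two cases with $n=1$ and $k=i$ are the unit
axioms.

Finally, \eqref{e:mu} with $n=0$ and $b=e_{\e}$ reads
$e_{\e}=e_{D\e}\cdot\mu_\varnothing$. By \eqref{e:D}, also
$e_{D\e}\cdot\eta=e_K\circ(j\tens e_{\e})=e_{\e}$. Hence $\mu_\varnothing=\eta$.
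\qed

\section{Proof of Proposition~\ref{p:key}}\label{s:proof-key}

Write $f=f^\psi$ and $g=f^{\psi^{-1}}$.

\medbreak
(a) By \eqref{e:f} and the naturality of $\rho$, followed by \eqref{e:mu} and the
definition of $m^\psi$,
\begin{align*}
\psi_{Y_1}\cdots\psi_{Y_n}b
&=(\rho_{Y_1}\cdots\rho_{Y_n}b)\cdot(f_{Y_1}\tens\dots\tens f_{Y_n})\\
&=(\rho_{Y_1\cdots Y_n}b)\cdot(f_{Y_1\cdots Y_n}\circ m^\psi_{Y_1,\dots,Y_n})
=(\psi_{Y_1\cdots Y_n}b)\cdot m^\psi_{Y_1,\dots,Y_n}.
\end{align*}

(b) By naturality in $Y$, it suffices to treat the form $b=\id_K=e_K\cdot j$ on
$(\e,K)$. By \eqref{e:rho}, $\rho_Kb=e_{\e}\circ D(j)=\kappa^{-1}$. So
$\psi_{\e,K}b=\kappa^{-1}\circ f_K$.

\medbreak
(c) By \eqref{e:f}, $\psi e_Y=e_{DY}\cdot f_Y$ and
$\psi^{-1}e_{DY}=e_{D^2Y}\cdot g_{DY}$. Apply $\psi^{-1}$ to the first equality.
Naturality and \eqref{e:D} give
\[
e_Y=(\psi^{-1}e_{DY})\circ(\id_{DY}\tens f_Y)
=e_{D^2Y}\circ(g_{DY}\tens f_Y)
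=e_Y\cdot\bigl(D(f_Y)\circ g_{DY}\bigr).
\]
Hence $D(f_Y)\circ g_{DY}=\id_{DY}$. \qed

\medbreak
This completes the proof of Theorem~\ref{t:main}.

\end{document}
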